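\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\waist}{waist}
\DeclareMathOperator{\trunk}{trunk}
\DeclareMathOperator{\supertrunk}{supertrunk}
\DeclareMathOperator{\braid}{braid}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Waist, braid index and higher trunks of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10; Secondary 57K30}
\keywords{knots, closed incompressible surface, waist, trunk, braid index, supertrunk, sweepout}

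\begin{abstract}
Ozawa proved that the waist of a knot is at most one third of its trunk, and conjectured that it is at most one half of its braid index.
We define the {\em $k$-trunk} of a knot, $1\le k\le 4$, by means of $k$-parameter families of 2-spheres.
We show that the waist is at most the $k$-trunk divided by $k+2$, and that the constant is optimal for each $k$.
The case $k=1$ gives Ozawa's inequality, the case $k=2$ proves his conjecture, and the case $k=3$ bounds the waist by one fifth of the supertrunk.
We also determine the optimal constant in Ozawa's inequality for each individual surface.
One third can be replaced by one quarter unless the side of the surface away from the knot is homotopy equivalent to a union of pairs of pants glued along circles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Waist and trunk}
Throughout, knots are piecewise smooth without cusps, and closed surfaces are connected and have positive genus.
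Let $K\subset S^3$ be a knot and $F$ a closed incompressible surface in $S^3-K$.
Following Ozawa (\cite{O}), put
\[
\waist(F,K)=\min_D|D\cap K|,\qquad \waist(K)=\max_F\waist(F,K),
\]
where $D$ runs over the compressing disks for $F$ in $S^3$ which are transverse to $K$.
The trivial knot has waist $0$.
For a companion torus $F$, the number $\waist(F,K)$ is the wrapping number.
The {\em trunk} of $K$ is
\[
\trunk(K)=\min_h\max_t|h^{-1}(t)\cap K|,
\]
where $h$ runs over the {\em height functions} (Morse functions on $S^3$ with two critical points) which are Morse on a smooth representative of $K$.
The main theorem of \cite{O} is the inequality
\begin{equation}\label{ozawa}
\waist(K)\le\frac{\trunk(K)}{3},
\end{equation}
and examples attaining equality are given there.

Since $\trunk(K)\le 2\braid(K)$, where $\braid(K)$ is the braid index, \eqref{ozawa} yields $\waist(K)\le\frac23\braid(K)$.
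Ozawa conjectured that $\frac23$ can be lowered to $\frac12$.
His evidence was the theorem of Lozano and Przytycki (\cite{LP}), by which non-trivial closed 3-braid knots have waist one.
Later work includes the computation of the waist of most cable knots (\cite{AKT}), an analogue of \eqref{ozawa} for the representativity (\cite{BO}), and lower bounds for the trunk of satellite knots (\cite{Z}, \cite{KWL}, \cite{P}).
To our knowledge, $\frac23$ has remained the best general constant, and the conjecture has been open for every braid index greater than four.

\subsection{Higher trunks of knots}
A {\em $k$-sweepout} is a smooth family of functions $f_x:S^3\to\R$, $x\in S^k$, such that $f_{-x}=-f_x$ and each zero set $Z_x=f_x^{-1}(0)$ either is a 2-sphere along which $df_x\ne0$, or has at most one point.
We define the {\em $k$-trunk} by
\[
\trunk_k(K)=\min\ \sup_{x\in S^k}|Z_x\cap K|,
\]
minimizing over all $k$-sweepouts and all representatives of the knot type.
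Families of hypersurfaces parametrized by projective spaces come from the min-max theory of Gromov and Guth (\cite{Gr}, \cite{Gu}).
For knots, widths defined by multi-parameter families of planes and round spheres were introduced by Hass, Rubinstein and Thompson (\cite{HRT}).

\begin{example}\label{examples}
Regard $S^3$ as the unit sphere in $\mathbb{C}^2$, with coordinates $(z_1,z_2)$.
\begin{enumerate}
\item For a height function $h$, the functions $x_0+x_1h$ form a 1-sweepout. Hence $\trunk_1(K)\le\trunk(K)$.
\item The functions $x_0+x_1\operatorname{Re}z_1+x_2\operatorname{Im}z_1$ form a 2-sweepout. We will see that it gives $\trunk_2(K)\le2\braid(K)$.
\item The round spheres through a fixed point, that is, the planes of $\R^3$, form a 3-sweepout. Hence $\trunk_3(K)\le\supertrunk(K)$. Here the {\em supertrunk} (\cite{O}) is the least $N$ such that some representative of $K$ in $\R^3$ meets every plane in at most $N$ points.
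\item All round spheres, that is, the zero sets of the real affine functions, form a 4-sweepout.
\end{enumerate}
\end{example}

There are no $k$-sweepouts with $k\ge5$; see Remark \ref{five}.

\subsection{Relation between waist and higher trunks}
Our main result extends \eqref{ozawa} to all sweepouts.

\begin{theorem}\label{main}
For every knot $K$ and $1\le k\le4$,
\[
\waist(K)\le\frac{\trunk_k(K)}{k+2}.
\]
\end{theorem}

The first inequality below is Ozawa's conjecture.

\begin{corollary}\label{braid}
For every knot $K$,
\[
\waist(K)\le\frac{\braid(K)}2,\qquad \waist(K)\le\frac{\supertrunk(K)}5.
\]
\end{corollary}

None of these constants can be improved.
For $k=1$ this follows from the examples in \cite{O}, and the next theorem covers the rest.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item For every $r\ge1$ there is a knot $K$ with $\waist(K)=r$, $\braid(K)=2r$, $\trunk_2(K)=4r$ and $\trunk_4(K)=6r$.
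\item Over all non-trivial knots,
\[
\inf_K\frac{\trunk_3(K)}{\waist(K)}=\inf_K\frac{\supertrunk(K)}{\waist(K)}=5.
\]
\end{enumerate}
\end{theorem}

Ozawa proves \eqref{ozawa} by finding three disjoint disks with essential boundary in one level sphere, using a saddle of $F$ with three essential loops.
When $F$ has genus at least two, we use the Borsuk--Ulam theorem to make the same phenomenon happen on $k$ parallel copies of $F$ at once.
Tori require a separate argument.

\subsection{Trunk of surfaces}
Although \eqref{ozawa} is sharp for knots, it can be improved for all but very special surfaces.
Let $F\subset S^3$ be a closed surface with sides $V$ and $W$, and suppose that $F$ is incompressible in $W$.
If $F$ is incompressible in $S^3-K$, this holds with $V$ the side containing $K$.
Let $h$ be a height function which is Morse on $F$, with distinct critical values and with its own critical points off $F$.
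Cut a regular level sphere along $F$.
We call a component a {\em disk piece} if exactly one of its boundary curves is essential in $F$.
Define
\[
\trunk(F)=\min_h\max_t\ \#\{\text{disk pieces in }h^{-1}(t)\}.
\]
This number does not involve a knot.

\begin{theorem}\label{surface}
Let $F$, $V$ and $W$ be as above.
If $K\subset\Int V$ is a knot and $F$ is incompressible in $S^3-K$, then
\[
\waist(F,K)\le\frac{\trunk(K)}{\trunk(F)}.
\]
The constant is optimal for every $F$: there are a constant $C$ and knots $K_r\subset\Int V$, $r\ge1$, with $\waist(F,K_r)\ge2r$ and $\trunk(K_r)\le2r\trunk(F)+C$.
\end{theorem}

Counting disk pieces is the method of \cite{O} and, for tori, of \cite{KWL}.
The new part of Theorem \ref{surface} is that this count loses nothing asymptotically.

A {\em book of pants} is a 2-complex obtained from disjoint circles by attaching pairs of pants, each boundary curve being attached by a homeomorphism onto one of the circles.

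\begin{theorem}\label{gap}
We always have $\trunk(F)\ge3$.
If $\trunk(F)=3$, then $W$ is homotopy equivalent to a book of pants, contains an essential annulus, and contains no incompressible torus.
\end{theorem}

Thus $\waist(F,K)\le\trunk(K)/4$ unless $W$ has all three properties.
For instance, this bound holds when $F$ is a torus and when $W$ is acylindrical.

\section{Proofs}

We keep the notation $F$, $V$, $W$.
The manifold $W$ is irreducible, $\pi_1(F)\to\pi_1(W)$ is injective, and all compressing disks for $F$ lie in $V$.
We refer to \cite{J} for standard facts on Haken manifolds.
A disk in $S^3$ is {\em $W$-essential} if its boundary lies in $\Int W$ and is not null-homotopic in $W$.

Suppose that disjoint planar surfaces are properly embedded in a 3-manifold $M$.
To {\em cap} them is to attach the disks in $\partial M$ bounded by their inessential boundary curves, innermost first, pushing each disk slightly into $M$.
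The resulting surfaces are again disjoint and planar.
Capping does not change the images in $\pi_1(M)$ of the fundamental groups of the surfaces or of their complementary regions.

\begin{lemma}\label{disk}
If $K\subset\Int V$, then every smooth $W$-essential disk $\Delta$ meets $K$ in at least $\waist(F,K)$ points.
\end{lemma}

\begin{proof}
We may assume that $\Delta\cap K$ is finite.
Near each of its points, a small isotopy of $K$ either removes the point or makes it a single transverse crossing.
Make $\Delta$ transverse to $F$ as well.
Some curve of $\Delta\cap F$ is essential in $F$, since otherwise $\partial\Delta$ would be null-homotopic in $W$.
Take an innermost such curve, and cut $\Delta$ along $F$.
The component just inside this curve has exactly one essential boundary curve.
Capping it gives a compressing disk for $F$ which meets $K$ in a subset of $\Delta\cap K$.
\end{proof}

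\begin{lemma}\label{count}
Let $Q_1,\ldots,Q_m$ $(m\ge1)$ be disjoint connected compact subsurfaces of a 2-sphere, and mark $d_i\ge3$ boundary curves of $Q_i$.
Then the sphere contains $2+\sum_i(d_i-2)$ disjoint disks bounded by marked curves.
\end{lemma}

\begin{proof}
In the tree dual to the marked curves, the valence of a vertex is at least the sum of the $d_i$ over those $Q_i$ which lie in the corresponding region.
The number of leaves of a tree is $2+\sum(\text{valence}-2)$, summed over the other vertices.
The leaves give the required disks.
\end{proof}

By Lemma \ref{disk}, Theorem \ref{main} will follow from a statement in which the knot does not appear.

\begin{proposition}\label{disks}
Every $k$-sweepout, $1\le k\le4$, has a sphere which contains $k+2$ disjoint $W$-essential disks.
If $F$ is a torus, then some sphere contains four such disks, and six if $k\ge3$.
\end{proposition}

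Call a compact subsurface of $F$ {\em elementary} if each of its components has cyclic (possibly trivial) image in $\pi_1(F)$.
Let $\mathcal U$ be the set of continuous functions on $F$ whose zero set lies in the interior of an elementary subsurface.
It is open in the uniform topology and invariant under $g\mapsto-g$.

\begin{lemma}\label{sign}
If $F$ has genus at least two, then there is a locally constant function $\sigma:\mathcal U\to\{\pm1\}$ with $\sigma(-g)=-\sigma(g)$.
\end{lemma}

\begin{proof}
Fix a hyperbolic metric on $F$ and a point $p$ which lies on no closed geodesic.
For a connected subsurface $Y$ with non-cyclic image in $\pi_1(F)$, let $Y^*$ be the open subsurface obtained by filling in the disks bounded by its inessential boundary curves and straightening the other boundary curves to geodesics.
Equivalently, $Y^*$ is the projection of the interior of the convex hull of the limit set of the image of $\pi_1(Y)$.
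Hence $Y\subset Y'$ implies $Y^*\subset Y'^*$.

Let $g\in\mathcal U$, and let $N$ be an elementary subsurface whose interior contains $g^{-1}(0)$.
Cut $F$ along $\partial N$.
All components $Y$ with non-cyclic image lie outside $N$.
The corresponding sets $Y^*$ are exactly the complementary regions of the geodesics homotopic to the essential curves of $\partial N$.
So $p\in Y^*$ for exactly one $Y$.
Let $\sigma(g)$ be the sign of $g$ on this $Y$.

Shrinking $N$ enlarges $Y$ and $Y^*$, and so does not change the sign.
Any two choices of $N$ contain a third, so $\sigma(g)$ is well defined.
The same $N$ serves for $-g$ and for all functions close to $g$, and the lemma follows.
\end{proof}

\begin{proof} (of Proposition \ref{disks})
We distinguish two cases.

\medskip
\noindent{\bf Case I:} {\em $F$ has genus at least two.}
Take disjoint parallel copies $F_1,\ldots,F_k$ of $F$ in $\Int W$.
Let $U_i$ be the open set of those $x\in S^k$ for which $f_x|_{F_i}\in\mathcal U$.
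It is a proper subset of $S^k$, by Lemma \ref{sign} and the connectedness of $S^k$.
Put
\[
\varphi_i(x)=\sigma(f_x|_{F_i})\operatorname{dist}(x,S^k-U_i)
\]
on $U_i$, and $\varphi_i=0$ elsewhere.
The map $(\varphi_1,\ldots,\varphi_k):S^k\to\R^k$ is continuous and odd, so it has a zero $x$ by the Borsuk--Ulam theorem.
Then $x$ belongs to no $U_i$.
In particular $Z_x$ is a sphere.

Choose disjoint product neighborhoods $C_i\subset\Int W$ of the $F_i$ whose boundaries are transverse to $Z_x$.
Some component $Q_i$ of $Z_x\cap C_i$ has non-cyclic image in $\pi_1(C_i)=\pi_1(F_i)$.
Otherwise every subsurface of $F_i$ lying in a thin regular neighborhood of $Z_x\cap C_i$ would be elementary, and $x$ would belong to $U_i$.
The fundamental group of the planar surface $Q_i$ is generated by its boundary loops, whose product is trivial.
Hence at least three of them are essential in $C_i$, and therefore in $W$.
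Lemma \ref{count} now gives $k+2$ disjoint $W$-essential disks.

\medskip
\noindent{\bf Case II:} {\em $F$ is a torus.}
Then $V$ is a solid torus and $W$ is the exterior of its core $J$, a non-trivial knot, which we orient.
Let $W_s\subset\Int W$, $0<s<1$, be an increasing family of copies of $W$ obtained by removing collars, and put $T_s=\partial W_s$.
Call $(x,s)$ {\em regular} if $Z_x$ is transverse to $T_s$; when $Z_x$ is not a sphere, this means disjoint from $T_s$.
For each $x$, almost every $s$ gives a regular pair.
The {\em pieces} of a regular pair are the components of $Z_x\cap W_s$.

An innermost essential curve of $Z_x\cap T_s$ yields a compressing disk for $T_s$, so all essential curves of $Z_x\cap T_s$ are meridians of $J$.
A meridian generates $H_1(W)=\Z$, so each piece has an even number of essential boundary curves.
Let $U$ be the set of $x$ belonging to a regular pair all of whose pieces have at most two essential boundary curves.
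Let $U'$ be the set of $x$ belonging to a regular pair with a piece having at least four.
These sets are open, are invariant under $x\mapsto-x$, and cover $S^k$.
Let $\omega$ be the generator of $H^1(\R P^k;\Z/2)$.

\begin{claim}\label{first}
The class $\omega$ vanishes on $U/\pm$.
\end{claim}

We construct an odd locally constant function $U\to\{\pm1\}$.
If $J$ is prime, put $H=\pi_1(W)$.
If $J$ is composite, the JSJ piece of $W$ containing $F$ is a composing space, and its complementary components are the exteriors of the prime summands of $J$ (see \cite{Bu}).
In that case let $H\subset\pi_1(W)$ be the group of one of these exteriors.

Let $(x,s)$ be a pair as in the definition of $U$, with $Z_x$ a sphere.
The group $\pi_1(W)$ acts on the tree dual to the preimage of the pieces in the universal cover of $W_s$.
After capping, the pieces are spheres and annuli with meridional boundary.
The spheres bound balls.
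If $J$ is prime, the annuli are boundary parallel.
If $J$ is composite, those which are not boundary parallel can be isotoped into the composing space, by the enclosing property of the characteristic submanifold.
In either case $H$ fixes a vertex of the tree.
This vertex is unique, because edge stabilizers are cyclic and $H$ is not.
Assign to $(x,s)$ the sign of $f_x$ on the corresponding region.
If $Z_x$ is not a sphere, assign the sign of $f_x$ on $S^3-Z_x$.

If $s<s'$ are two choices for the same $x$, the $H$-invariant region for $s$ lies in an $H$-invariant region for $s'$.
Thus the sign depends only on $x$, and it is clearly odd.
It is locally constant by transversality when $Z_x$ is a sphere.
Otherwise all nearby zero sets lie in a small ball disjoint from $T_s$, and the sign is the one taken outside that ball.
This proves Claim \ref{first}.

\medskip
Since $\omega\ne0$, the set $U'$ is not empty.
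By Lemma \ref{count}, some sphere contains four disjoint $W$-essential disks.

Suppose now that no sphere contains six.
By Lemma \ref{count}, a regular pair then has at most one piece with more than two essential boundary curves, and that piece has exactly four.
When it exists, denote it by $Q(x,s)$, and call these four curves its {\em ends}.
The orientation of $J$ orders the ends cyclically along $T_s$.
Orienting $Z_x$ by $df_x$ gives each end a sign, namely its class in $H_1(W)$.
The signs alternate in the cyclic order: capping $Q(x,s)$ and adding four meridian disks produces a sphere, which $J$ crosses alternately inwards and outwards.

Let $Q=Q(x,s)$, let $(x,s')$ be regular with $s'>s$, and let $Q'$ be its piece containing $Q$.
Each of the four complementary disks of $Q$ in $Z_x$ bounded by an end contains an essential boundary curve of $Q'$, since the end is not null-homotopic in $W$.
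Hence $Q'=Q(x,s')$, and each of these disks contains exactly one of its ends.
This defines a sign-preserving bijection between the two sets of ends.
These bijections are compatible for $s<s'<s''$.

\begin{claim}\label{order}
The bijection preserves the cyclic order.
\end{claim}

Each curve of $Q'\cap T_s$ bounds a disk in $Z_x$ disjoint from $\Int Q$.
The disk contains at most one end of $Q'$, and the curve is essential exactly when it contains one.
So the essential curves form four nested sequences, leading from the ends of $Q$ to the corresponding ends of $Q'$.
Cut $Q'$ along $T_s$.
Two consecutive curves of a sequence lie on one component, whose other boundary curves are inessential.
Cap these components and $Q$, in $W_s$ or in the collar $W_{s'}-\Int W_s$ as appropriate.
We obtain a four-holed sphere with four disjoint chains of annuli attached, all with meridional boundary.

Write the collar as $A\times S^1$, where $A$ is an annulus and $S^1$ is a meridian.
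The annuli in the collar are isotopic to products of disjoint arcs in $A$ with $S^1$.
Each annulus in $W_s$ separates $W_s$.
Hence the boundary curves of two of our surfaces in $W_s$ never interlace along $T_s$.
We can therefore represent these surfaces by disjoint chords and one four-legged star in a disk glued to the inner boundary of $A$.
Altogether we obtain an embedded four-legged star in a larger disk, whose legs prolong those of the first star.
The cyclic order of the feet of either star is the cyclic order of the legs at the center.
This proves Claim \ref{order}.

\medskip
Thus each $x\in U'$ has a well-defined cyclically ordered set of four ends, which is the same for $x$ and $-x$.
By transversality these sets form a principal $\Z/4$-bundle $E\to U'/\pm$.
Send an end to that one of $x$, $-x$ for which it is positive.
Since the signs alternate, this identifies $E/(2\Z/4)$ with the double cover $U'\to U'/\pm$.
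So on $U'/\pm$ the class $\omega$ is the reduction of a class with coefficients in $\Z/4$, and its Bockstein $\omega^2$ vanishes there.
Together with Claim \ref{first} and the relative cup product, this gives $\omega^3=0$ on $\R P^k$.
Hence $k\le2$.
\end{proof}

\begin{proof} (of Theorem \ref{main})
We may assume that $K$ is non-trivial.
For any closed incompressible surface $F$ in $S^3-K$ and any $k$-sweepout, Proposition \ref{disks} and Lemma \ref{disk} give a sphere which meets $K$ in at least $(k+2)\waist(F,K)$ points.
\end{proof}

\begin{remark}\label{five}
By Hatcher's theorem (\cite{H}), the space of smooth 2-spheres in $S^3$ is homotopy equivalent to $\R P^3$.
Hence $\omega^4$ vanishes on the open set of parameters for which $Z_x$ is a sphere.
Near the remaining parameters $Z_x$ lies in a small ball, and the sign of $f_x$ outside that ball shows that $\omega$ vanishes there.
So $\omega^5=0$, and every $k$-sweepout has $k\le4$.
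\end{remark}

To obtain upper bounds we place a knot near a multiply covered curve, a classical device (compare \cite{Ku}).

\begin{lemma}\label{rolle}
Let $(f_x)$ be a sweepout and $c:S^1\to S^3$ a smooth map such that every $f_x\circ c$ has at most $N$ zeros, counted with multiplicity.
Then every knot sufficiently $C^\infty$-close to $c$ meets every $Z_x$ in at most $N$ points.
\end{lemma}

\begin{proof}
By Rolle's theorem, a zero of multiplicity $m$ gives rise to at most $m$ zeros under a $C^m$-small perturbation.
So the assertion holds near each $x$, and $S^k$ is compact.
\end{proof}

\begin{proof} (of Corollary \ref{braid})
A closed $n$-braid can be placed arbitrarily $C^\infty$-close to $c(t)=(e^{int},0)$.
The functions of Example \ref{examples} (2) restrict on $c$ to non-zero trigonometric polynomials of degree at most $n$, which have at most $2n$ zeros.
By Lemma \ref{rolle}, $\trunk_2(K)\le2\braid(K)$.
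Now apply Theorem \ref{main} with $k=2$ and $k=3$.
\end{proof}

\begin{proof} (of Theorem \ref{sharp} (1))
The curve $c(t)=(e^{2irt},e^{3irt})/\sqrt2$ covers a trefoil $r$ times.
Let $K$ be an $(r,1)$-cable of this trefoil, $C^\infty$-close to $c$.
It is a closed $2r$-braid with axis $\{z_1=0\}$.
A non-zero affine function restricts on $c$ to a non-zero trigonometric polynomial of degree at most $3r$, so $\trunk_4(K)\le6r$ by Lemma \ref{rolle}.
The boundary of a neighborhood of the trefoil shows that $\waist(K)\ge r$.
Hence
\[
4r\le4\waist(K)\le\trunk_2(K)\le2\braid(K)\le4r
\]
and $6r\le6\waist(K)\le\trunk_4(K)\le6r$.
\end{proof}

The remaining examples are built from graphs.
A finite graph in $\Int V$ is {\em blocking} if it meets every compressing disk for $F$.
In the next two lemmas, $\R^3$ is identified with the complement of a point or of a smooth arc in $S^3$, and we put $V_0=\R^3\cap\Int V$.
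A {\em polygonal} graph is a simplicial graph embedded with straight edges.
For such a graph $G$ and a plane $P$, let $n(P,G)$ be the number of edges whose endpoints lie strictly on opposite sides of $P$.
If no four points of a finite set are coplanar, then a sufficiently small perturbation does not change the ways in which planes can partition the set.
So for a graph with no four coplanar vertices, $\max_Pn(P,G)$ is unchanged by small perturbations.

\begin{lemma}\label{double}
Let $G\subset V_0$ be a connected polygonal graph with no separating edge, no four coplanar vertices, and valences at most $d$.
Suppose that $G$ contains $r\ge1$ disjoint blocking subgraphs.
Then there is a knot $K\subset V_0$ such that $\waist(F,K)\ge2r$ and
\[
|P\cap K|\le2n(P,G)+C(d)
\]
for every plane $P$, where $C(d)$ depends only on $d$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ so small that the $2\delta$-balls about the vertices are disjoint, lie in $V_0$, meet only the incident edges, and no plane meets four of them.
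On each edge $e$ choose an interior point $m_e$ at distance less than $\delta$ from one endpoint.
These points cut $G$ into stars, one for each vertex $v$.

The directions of the edges at $v$ lie on a simple spherical polygon with at most $2d$ corners: order them by longitude about a generic axis, and insert a new direction at the middle longitude of each gap.
Let $c_v$ be the corresponding polygon in $\R^3$, with corners at the points $m_e$ and, in the new directions, at points very near $v$.
The cone $\Delta_v$ from $v$ over $c_v$ is a disk which contains the star of $v$ and lies in a thin neighborhood of it.
Two such disks meet only in a common point $m_e$.
Thus $\Lambda=\bigcup_vc_v$ is a connected 4-valent graph with vertices $m_e$.
It has no cut point, because $G$ has no separating edge.

Let $D$ be a compressing disk for $F$ in general position, and let $G'$ be one of the blocking subgraphs.
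Then $D$ meets $c_v$ for some vertex $v$ of $G'$.
Otherwise, surgery along innermost circles in the disks $\Delta_v$ would produce a compressing disk missing $G'$.
Moreover $|D\cap c_v|$ is even, since $c_v$ bounds a disk in $V$.
Therefore
\begin{equation}\label{lambda}
|D\cap\Lambda|\ge2r.
\end{equation}

Fix a polygonal 2-string tangle whose four-punctured boundary sphere is incompressible in the complement of the strings; a prime tangle in the sense of \cite{Li} will do.
Take a tiny ball $B_e$ about each $m_e$, delete $\Lambda\cap\Int B_e$, and put a copy of the tangle in a much smaller concentric ball.
Join its endpoints to $\Lambda\cap\partial B_e$ by four disjoint polygonal arcs on which the distance from $m_e$ is monotone.
Any matching of the endpoints can be realized with a bounded number of sides, since a monotone segment can change the direction from $m_e$ by any acute angle, and generic arcs are disjoint.
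Monotone arcs form a spherical braid, so the punctured sphere $\partial B_e$ is still incompressible on the inside.
Choosing the matchings according to an Euler circuit of $\Lambda$, we obtain a polygonal knot $K$.
The union of the punctured spheres is also incompressible on the outside, because a compressing disk would exhibit some $m_e$ as a cut point of $\Lambda$.

Let $E$ be a disk transverse to $K$, with boundary on some $\partial B_e$ and interior disjoint from all the spheres.
Let $\mu\in\{0,1,2\}$ be the smaller of the numbers of punctures on the two sides of $\partial E$.
Then $|E\cap K|\ge\mu$, by parity if $\mu=1$, and by parity and incompressibility if $\mu=2$.

Now choose a compressing disk $D$ for $F$ which minimizes first $|D\cap K|$, and then the number of circles of intersection with the spheres.
Suppose that there are such circles.
Among the disks which they bound on the spheres, take an innermost one $E'$ with the fewest punctures.
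The subdisk of $D$ bounded by $\partial E'$ contains a disk $E$ as above, so it meets $K$ at least $|E'\cap K|$ times.
Replacing it by $E'$ and pushing off contradicts the choice of $D$.
Hence $D$ misses the balls $B_e$, and $|D\cap K|\ge2r$ by \eqref{lambda}.

It remains to count intersections with planes.
All corners of $K$ lie in the $\delta$-balls, and the number in each ball is bounded by a constant $C'$ depending only on $d$.
For each edge $uv$ of $G$, two sides of $K$ join the ball of $u$ to that of $v$.
Every other side lies in a single ball.
Replace each side by a $C^1$-close arc of a twisted cubic with the same endpoints; this is a small isotopy of $K$.
A plane $P$ meets at most three of the $2\delta$-balls.
At most $6C'$ arcs have an endpoint in one of these, and each of them meets $P$ at most three times.
The endpoints of every other arc are at distance at least $\delta$ from $P$.
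If the approximation is close enough, independently of $P$, such an arc meets $P$ once if $P$ separates its endpoints, and not at all otherwise.
Hence $|P\cap K|\le2n(P,G)+18C'$.
\end{proof}

\begin{lemma}\label{copies}
Let $\Gamma_1,\ldots,\Gamma_m\subset V_0$ be polygonal blocking graphs, not necessarily disjoint.
Put $\tau(s)=\eta(s^3,s^2,s)$, where $\eta>0$ is sufficiently small.
Then there is a constant $C$ with the following property.
For every $r\ge1$ there are arbitrarily small perturbations $\Gamma_{ij}$ of the translates $\Gamma_i+\tau(j/r)$, $1\le j\le r$, and a knot $K\subset V_0$, such that $\waist(F,K)\ge2mr$ and
\[
|P\cap K|\le2\sum_{i,j}n(P,\Gamma_{ij})+C
\]
for every plane $P$.
\end{lemma}

\begin{proof}
For small $\eta$, the translates of $\Gamma_i$ and their small perturbations are isotopic to $\Gamma_i$ in $V$, so they are blocking.
For each $i$ and each vertex $v$ of $\Gamma_i$, take the arc $v+\tau([0,1])$.
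Join these arcs cyclically by polygonal paths in $V_0$, each with at least two sides, chosen independently of $r$.
Replace each arc by the inscribed path with corners $v+\tau(j/r)$, $0\le j\le r$.
This gives a closed polygon $\gamma$ through all vertices of all the translates.

Regard vertices with different labels as distinct, and perturb them so that no four are coplanar.
Then $G=\gamma\cup\bigcup\Gamma_{ij}$ is embedded, and its valences are bounded independently of $r$.
Since $\gamma$ is a Hamiltonian cycle, $G$ is connected and has no separating edge.
A plane meets a twisted cubic at most three times, so for a small perturbation each inscribed path contributes at most three to $n(P,\gamma)$.
Hence $n(P,\gamma)$ is bounded independently of $r$ and $P$.
Now apply Lemma \ref{double}.
\end{proof}

\begin{proof} (of Theorem \ref{sharp} (2))
By Theorem \ref{main}, it suffices to find knots for which $\supertrunk(K)/\waist(K)$ is arbitrarily close to $5$.
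Put $\zeta=e^{2\pi i/3}$, and consider the theta curve in $\mathbb{C}\times\R$ with edges
\[
e_\nu(t)=\bigl((1-t^2)(1+it/10)\zeta^\nu,\ t\bigr),\qquad -1\le t\le1,\quad \nu=0,1,2.
\]
We first show that a generic plane meets it in at most five points.
The affine function $a+bt+\operatorname{Re}(cz)$ restricts on $e_\nu$ to
\[
a+bt+(1-t^2)(\alpha_\nu+\beta_\nu t/10),\qquad\text{where }\alpha_\nu-i\beta_\nu=c\zeta^\nu.
\]
If this has three roots in $(-1,1)$, then $\beta_\nu\ne0$, and the sum of the roots shows that $|\alpha_\nu|\le\frac3{10}|\beta_\nu|$.
This holds for at most one $\nu$.
So a plane separating the two vertices meets the theta curve in at most $3+1+1$ points.
Any other generic plane meets each edge in zero or two points.
It cannot meet all three edges, because a triangle with one corner in the interior of each edge meets the segment between the two vertices.

Fix $m\ge1$.
Choose $5m$ interior points on each edge so that, together with the two vertices, no four are coplanar.
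Let $\Theta$ be the inscribed polygonal theta curve.
Then $n(P,\Theta)\le5$ for every $P$, and this persists under small perturbations.
The edges of $\Theta$ are monotone in $t$ and lie in disjoint sectors, so $\Theta$ is unknotted.
Encircle $\Theta$ at each of the $15m$ points by a horizontal triangle, lying in the interior of a ball so small that no plane meets four of these balls.
Divide the triangles on each edge into five consecutive groups of $m$.
Let $\Gamma_i$, $1\le i\le m$, be the union of $\Theta$ and the $i$-th triangle of each of the fifteen groups.

Next we construct a surface for which all the $\Gamma_i$ are blocking.
Let $\Sigma$ be a pair of pants and $I=[0,7]$.
Write the exterior of $\Theta$ in $S^3$ as
\[
(\Sigma\times I)\cup\bigcup_{\nu=0}^2(D_\nu\times S^1),
\]
where $D_\nu$ is a rectangle with one side $I$, and $I\times S^1$ is glued to the $\nu$-th component of $\partial\Sigma\times I$.
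We may arrange that the triangles are circle fibers over marked points of the $D_\nu$, the points of the $q$-th group lying very near the point $q+\frac12$ of $I$.
In $D_0$, $D_1$, $D_2$ draw disjoint trees which join the points $1,\ldots,6$ of $I$ according to the partitions
\[
\{1,2\},\{3,4\},\{5,6\};\qquad\{1,6\},\{2,3\},\{4,5\};\qquad\{1,2,3\},\{4,5,6\},
\]
respectively.
Choose them to avoid small half-disks about the points $q+\frac12$ which contain the marked points.
Let $W$ be a thin regular neighborhood of the union of $\Sigma\times\{1,\ldots,6\}$ and the products of the trees with $S^1$.

The first two partitions show that $W$ is connected.
Its complement in $S^3$ is connected too.
Indeed, the layers $\Sigma\times(q,q+1)$ with $q=0,2,4,6$ communicate with $\Theta$ through $D_0$, the layer with $q=3$ does so through $D_2$, and the layers with $q=1,3,5$ communicate with each other through $D_1$.
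Hence $F=\partial W$ is connected, and every $\Gamma_i$ lies in its other side $V$.

The three annuli $I\times S^1$ are incompressible in the exterior of $\Gamma_i$.
They cut $F$ into twelve copies of $\Sigma$ and annuli $\lambda\times S^1$, where $\lambda\subset D_\nu$ is an arc whose endpoints are near two distinct points of $\{1,\ldots,6\}$.
Each $\lambda$ encloses with $I$ a marked point belonging to $\Gamma_i$.
So each part of $F$ is $\pi_1$-injective in the corresponding part of the exterior, and none of its essential arcs is homotopic there, relative to its endpoints, into one of the three annuli.
The usual innermost circle and outermost arc argument shows that $F$ is incompressible in $S^3-\Gamma_i$.
Thus $F$ is incompressible in $W$, and $\Gamma_i$ is blocking.

Apply Lemma \ref{copies}, with $\eta$ so small that the copies of the triangles stay in their balls.
The copies of $\Theta$ contribute at most $5mr$ to $\sum n(P,\Gamma_{ij})$.
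The plane $P$ meets at most three balls, each containing $r$ triangles, and these contribute at most $6r$.
We obtain knots with
\[
\frac{\supertrunk(K)}{\waist(K)}\le\frac{10mr+12r+C}{2mr},
\]
where $C$ is independent of $r$.
Let $r\to\infty$ and then $m\to\infty$.
\end{proof}

For the last two theorems we cut $V$ and $W$ along level spheres, as in \cite{SS}.
Let $h$ realize $\trunk(F)$, let $t_1<\cdots<t_n$ be the critical values of $h|_F$, and choose $a_i\in(t_i,t_{i+1})$ for $1\le i<n$.
The components of the spheres $h^{-1}(a_i)$ cut along $F$ are the {\em level pieces}.
They cut $V$ and $W$ into {\em blocks}.

Each block has the form $Q\times[0,1]$, where $Q\times\{0\}$ is a level piece, the {\em base} of the block.
The other level pieces on its boundary lie in the adjacent level sphere and are disjoint subsurfaces of $Q\times\{1\}$.
Indeed, the blocks below $a_1$ and above $a_{n-1}$ are balls with a disk as base.
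Between $a_{i-1}$ and $a_i$, suppose for instance that the normal of $F$ into $V$ points upwards at the critical point.
Take an upward vector field which points into $V$ near that point and is tangent to $F$ elsewhere.
Its flow embeds the lower pieces of $V$ in the upper ones, which are then the bases.
The flow lines from the lower pieces may be taken as product fibers.
The other cases are symmetric.

\begin{proof} (of Theorem \ref{surface})
Take a height function realizing $\trunk(K)$, and perturb $F$ to be generic for it.
Some level sphere transverse to $F$ and $K$ contains at least $\trunk(F)$ disk pieces.
Each of them caps to a compressing disk, and so meets $K$ at least $\waist(F,K)$ times.
This proves the inequality.

For optimality, put $\ell=\trunk(F)$ and use the blocks above.
In each block of $V$ place a spine of its base, pushed slightly into the block and lying in a level sphere.
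Use one level $b_i$ for all blocks between $a_{i-1}$ and $a_i$, and levels $b_1<a_1$ and $b_n>a_{n-1}$ for the two extreme blocks.
Through each disk piece at level $a_i$, run a monotone arc from the spine at level $b_i$ to the spine at level $b_{i+1}$.
We take the arc along a product fiber in each of the two blocks, and choose the spines to contain its endpoints.
Let $\Gamma$ be the union of the spines and the arcs.
Every level other than $b_1,\ldots,b_n$ meets $\Gamma$ in at most $\ell$ points.

We check that $\Gamma$ is blocking.
For each block $B$, the set $B-\Gamma$ deformation retracts onto $\partial B-\Gamma$.
So $V-\Gamma$ deformation retracts onto the union of $F$ and the level pieces in $V$, with each disk piece punctured.
A punctured piece retracts onto a graph containing its boundary.
Attaching a boundary curve by a null-homotopic map is equivalent, up to homotopy, to filling it with a disk and joining that disk to $F$ by an arc.
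Therefore, up to wedge sum with circles and 2-spheres, $V-\Gamma$ is homotopy equivalent to $F$ with planar surfaces attached along essential curves, each of them having at least two boundary components.
This is a graph of spaces with $\pi_1$-injective attaching maps.
Hence $\pi_1(F)\to\pi_1(V-\Gamma)$ is injective, as required.

Remove from $S^3$ a monotone arc which joins the two critical points of $h$ and misses $\Gamma$.
Identify the rest with $\R^3$ so that the level spheres become the horizontal planes.
Make $\Gamma$ polygonal, keeping the spines horizontal and the arcs monotone.
Apply Lemma \ref{copies} with $m=1$ and $\eta<\min_i(b_{i+1}-b_i)$.
The heights $b_i+\eta j/r$ are all distinct.
So, for small perturbations, a horizontal plane $P$ meets the range of heights of a spine in at most one copy $\Gamma_{1j}$, and $n(P,\Gamma_{1j})\le\ell$ for all other $j$.
The exceptional copy contributes at most the number of edges of $\Gamma$.
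The resulting knot $K_r$ has $\waist(F,K_r)\ge2r$, and meets every horizontal plane in at most $2\ell r+C$ points, with $C$ independent of $r$.
Smoothing it gives $\trunk(K_r)\le2\ell r+C$.
\end{proof}

\begin{proof} (of Theorem \ref{gap})
By the proof of Lemma \ref{disk}, every $W$-essential disk in a regular level sphere contains a disk piece.
Disjoint $W$-essential disks in any level sphere persist in nearby regular ones.
So Proposition \ref{disks} with $k=1$ gives $\trunk(F)\ge3$.

Suppose that $\trunk(F)=3$.
An incompressible torus in $W$, boundary parallel or not, bounds a $\pi_1$-injective submanifold of $W$.
Proposition \ref{disks} applied to that submanifold would give four disjoint $W$-essential disks in one level.
Hence there is no such torus.
In particular $F$ has genus at least two, and by the torus theorem $\pi_1(W)$ does not contain $\Z^2$.

A level piece $Q\subset W$ has at most three essential boundary curves, by Lemma \ref{count}.
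It cannot have exactly one, since $F$ is incompressible in $W$.
So its capping $\widehat Q$ is a sphere, an annulus or a pair of pants, with essential boundary curves.
Every non-trivial simple closed curve in $\widehat Q$ is boundary parallel, so $\widehat Q$ is $\pi_1$-injective by the loop theorem.

The action of $\pi_1(W)$ on the tree dual to the lifted level pieces presents $\pi_1(W)$ as the fundamental group of a graph of groups.
The edges are the level pieces $Q\subset W$, with groups $\pi_1(\widehat Q)$.
The vertices are the blocks, each with the group of its base.
Let $Q$ be the base of a block and $Q'$ another level piece of that block, regarded as a subsurface of $\widehat Q$.
There are three possibilities.
\begin{enumerate}
\item $\widehat Q'$ is a sphere, and its group is trivial.
\item $\widehat Q'$ is an annulus, and its group is generated by a boundary curve of $\widehat Q$.
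\item $\widehat Q'$ is a pair of pants isotopic to the whole of $\widehat Q$.
\end{enumerate}
The third occurs for at most one $Q'$ in each block.
Hence the edges corresponding to pairs of pants form disjoint paths, monotone in height.
Collapse each of these paths to a vertex.
Then $\pi_1(W)$ is the fundamental group of a graph of spaces whose vertex spaces are points, circles and pairs of pants, and whose edge spaces are points and circles.
Each edge circle is attached by homeomorphisms to vertex circles or to boundary curves of pants.

Since $W$ is irreducible with incompressible boundary, $\pi_1(W)$ is freely indecomposable and not cyclic.
So it is the fundamental group of one component $X$ of the space left after deleting the edges whose space is a point.
Removing the interiors of the pants from $X$ leaves circle bundles over graphs.
A cycle in one of these graphs would give a $\pi_1$-injective torus or Klein bottle, and hence a subgroup $\Z^2$.
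So the graphs are trees, and collapsing them turns $X$ into a book of pants.
Both $X$ and $W$ are aspherical, so they are homotopy equivalent.

Finally, the book splits $\pi_1(W)$ with infinite cyclic edge groups and free vertex groups.
The splitting is non-trivial because $\pi_1(W)$ is not free.
By the standard transversality construction, $W$ contains a two-sided essential surface whose components have cyclic fundamental groups.
These are neither spheres nor disks, so they are annuli.
\end{proof}

\section{Further problems}
In Theorem \ref{sharp} (2) and Theorem \ref{surface}, the optimal constant is approached by a sequence of knots.
We have not shown that it is attained.
By Proposition \ref{disks}, a torus $F$ satisfies $\waist(F,K)\le\supertrunk(K)/6$, so a positive answer to the next question would need a surface of higher genus.

\begin{problem}
Is there a non-trivial knot $K$ with $\supertrunk(K)=5\waist(K)$?
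\end{problem}

Theorem \ref{gap} restricts the manifold $W$, whereas $\trunk(F)$ is defined from its embedding.

\begin{problem}
Classify up to isotopy the surfaces $F\subset S^3$ with $\trunk(F)=3$.
\end{problem}

\end{document}
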